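\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[british]{babel}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Vol}{\operatorname{Vol}^{\mathrm{hyp}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{\bfseries A Short Proof of the Formula for the Expected\\ Hyperbolic Volume of a Beta Polytope}
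\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the convex hull of $n$ independent points in the Klein model of $d$-dimensional hyperbolic space, the $i$-th point being beta distributed with its own parameter $\beta_i\ge -1$. Kabluchko and Schange found its expected hyperbolic volume, separately for odd and even $d$, by analytically continuing an absorption probability from the theory of beta cones. We give a short, self-contained proof that needs neither this theory nor the continuation. The polytope is cut into simplices with apex at the origin, a product formula is proved for each of them, and one integration by parts yields a single real formula for all dimensions. The formulas for general beta integrals follow, as does the value $\pi(\frac n2-\sum_{j=1}^{n-1}\frac1j)$ for $n$ uniform ideal points in dimension~$3$.
\end{abstract}

\tableofcontents

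\section{Introduction and selected results}

\subsection{The Klein model}

Fix $d\ge2$, and write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Euclidean inner product and norm. The Klein model realises hyperbolic space of curvature $-1$ on the open unit ball of $\R^d$, with chords as geodesics. Hyperbolic polytopes are therefore the Euclidean convex hulls $P=[v_1,\ldots,v_n]$ of points of the closed ball, and vertices on the unit sphere are called \emph{ideal}. All we need from hyperbolic geometry is the expression for the volume,
\[
\Vol_d(P)=\int_P(1-\|x\|^2)^{-\frac{d+1}2}\,\dd x .
\]

\subsection{Selected results}

Kabluchko and Schange~\cite[Theorems~3.4 and~3.5]{KS} computed the expectation of this volume for random beta polytopes. Our purpose is to give a simpler proof of their result, for all values of the parameters. We first prove one formula that covers both parities of $d$ (Theorem~\ref{theo:main}) and then read off theirs (Theorem~\ref{theo:KS}). Their results on general beta integrals are recovered in Theorem~\ref{theo:beta}. Two special cases can be stated without further notation.

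\begin{theorem}[Ideal polytopes in dimension $3$; {\cite[Theorem~1.1]{KS}}]\label{theo:dim3}
For $n\ge4$ independent uniform points on the unit sphere of $\R^3$,
\[
\E\Vol_3([X_1,\ldots,X_n])=\pi\bigg(\frac n2-\sum_{j=1}^{n-1}\frac1j\bigg).
\]
\end{theorem}

\begin{theorem}[Ideal simplices]\label{theo:simplex}
Let $V_d$ be the expected hyperbolic volume of the simplex spanned by $d+1$ independent uniform points on the unit sphere of $\R^d$, and put $\alpha:=d^2-d-2$. For every $d\ge2$,
\begin{equation}\label{eq:simplex}
V_d=\frac{4}{\sqrt\pi\,\Gamma(\frac{d+1}2)}\,
\frac{\Gamma(\frac d2)^{d+1}}{\Gamma(\frac{d-1}2)^{d+1}}\,
\frac{\Gamma(\frac{\alpha+2}2)}{\Gamma(\frac{\alpha+1}2)}
\int_0^\infty\frac{\big(\int_0^t\sinh^{d-2}u\,\dd u\big)^{d+1}}{\sinh^{\alpha+1}t}\,\dd t .
\end{equation}
For odd $d$, this is the same as
\begin{equation}\label{eq:simplex_odd}
V_d=\frac{2\pi^{\frac{d-1}2}}{(\frac{d-1}2)!\binom{\alpha}{\alpha/2}}
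\int_0^1\tau^{\frac{d-1}2}p(\tau)^{d+1}\,\dd\tau,
\qquad
p(\tau):=\sum_{j=0}^{(d-3)/2}\binom{d-2}{\frac{d-3}2-j}(-\tau)^j .
\end{equation}
\end{theorem}

Formula~\eqref{eq:simplex_odd} and the even-dimensional case of~\eqref{eq:simplex} make up~\cite[Theorem~1.2]{KS}.

\section{Beta polytopes and associated special functions}

\subsection{Beta distributions}

For $\beta>-1$, the \emph{beta distribution} $f_{N,\beta}$ is the law on the unit ball of $\R^N$ with density
\[
c_{N,\beta}(1-\|x\|^2)^\beta,\qquad c_{N,\beta}:=\frac{\Gamma(\frac N2+\beta+1)}{\pi^{N/2}\,\Gamma(\beta+1)},
\]
and $f_{N,-1}$ is the uniform law on the unit sphere. Integrating out coordinates gives the \emph{projection property} (see, for example,~\cite[Section~4]{KTT}): for $\beta\ge-1$, the orthogonal projection of $f_{N,\beta}$ to an $m$-dimensional subspace is $f_{m,\beta+(N-m)/2}$.

We abbreviate $c_\beta:=c_{1,\beta}$. The unit ball of $\R^N$ has volume $\kappa_N=\pi^{N/2}/\Gamma(\frac N2+1)$ and surface area $\omega_N=N\kappa_N$. The functional equation and the duplication formula of the gamma function give
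\begin{equation}\label{eq:constants}
2\pi\,c_\gamma\,c_{\gamma-1/2}=2\gamma+1,
\qquad
d!\,\kappa_d\,\omega_{d+1}=2(2\pi)^d .
\end{equation}

\subsection{Beta polytopes and beta integrals}

From now on, $n\ge d+1$, and $X_i\sim f_{d,\beta_i}$, $i=1,\ldots,n$, are independent, with arbitrary $\beta_i\ge-1$. The \emph{beta polytope} and its \emph{expected beta integral} are
\[
\sP:=[X_1,\ldots,X_n],\qquad \cI(\beta):=\E\int_{\sP}(1-\|x\|^2)^\beta\,\dd x .
\]
We use throughout the parameters
\[
\gamma_i:=\beta_i+\tfrac d2\ge0,\qquad \alpha_i:=2\gamma_i,\qquad \nu:=2\beta+d+1 .
\]
The expected hyperbolic volume thus corresponds to $\nu=0$.

The proof in~\cite{KS} rests on a formula of Kabluchko and Steigenberger~\cite[Theorem~6.8]{KSt} for the probability that a further beta point falls into $\sP$. That formula comes from their determination of the expected angles and conic intrinsic volumes of beta cones, which extends~\cite{K}, and it gives $\cI(\beta)$ for $\beta>-1$. It is then continued in $\beta$ with the help of the volume bound of Haagerup and Munkholm~\cite{HM}. Poles are cancelled by the vanishing result~\cite[Proposition~5.16]{KSt}, and the limit $\nu\downarrow0$ is taken separately for each parity of $d$. Since then, Marshall and Martin~\cite{MM} have rederived the value $\pi/6$ for the ideal tetrahedron from the law of the cross ratio, and Abrosimov and Ogarko~\cite{AO} have obtained asymptotics for ideal polytopes by summing cones over facets. We know of no other proof of the general formula, and we use none of these results.

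Our approach is to write the weight $(1-\|x\|^2)^\beta$ as a mixture of the finite measures
\begin{equation}\label{eq:mu}
\mu_q(\dd x):=\frac{(1+q^2)\,\dd x}{(1+q^2-\|x\|^2)^{\frac d2+1}},\qquad \|x\|\le1,\quad q>0 .
\end{equation}
These are chosen so that the expected measure of a simplex $[0,X_1,\ldots,X_d]$ is a product with one factor per random vertex, even if its base is required to keep a given distance from the origin. This product formula (Proposition~\ref{prop:product}) and an integration by parts (Lemma~\ref{lem:parts}) are the new ingredients.

The remaining ideas are borrowed. Summation over facets is classical; see~\cite{Efron} and, for beta polytopes,~\cite{KTT}. Steps~2 and~3 of the proof of Proposition~\ref{prop:product} are Gram-matrix versions of the linear Blaschke--Petkantschin formula and of the canonical decomposition of Ruben and Miles~\cite{RM}. The factorisation of Stieltjes transforms of randomly weighted averages is well known~\cite{VA,Pitman}. The contour shift in Lemma~\ref{lem:shift} is used in~\cite[Section~4.3.1]{KS} for ideal simplices of even dimension.

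\subsection{The functions \texorpdfstring{$A$, $a$ and $b$}{A, a and b}}

For $|y|\le\pi/2$ and $t\ge0$, put
\[
G_i(y):=c_{\gamma_i-1/2}\int_{-\pi/2}^y\cos^{\alpha_i}u\,\dd u,
\qquad
H_i(t):=c_{\gamma_i-1/2}\int_0^t\sinh^{\alpha_i}u\,\dd u .
\]
By the projection property, $G_i(y)=\mathbb P[\langle X_i,e\rangle\le\sin y]$ for every unit vector $e$. The function $G_i$ extends holomorphically to $|\Re y|<\pi/2$. For $I\subseteq\{1,\ldots,n\}$, with complement $I^c$, we write
\[
\alpha_I:=\sum_{i\in I}\alpha_i,\qquad G_I:=\prod_{i\in I}G_i,\qquad H_I:=\prod_{i\in I}H_i .
\]

\begin{definition}\label{def:Aab}
With $s:=\nu+\alpha_I$, let
\[
A_I(\nu):=\int_0^\infty\frac{H_I(t)\,\dd t}{\sinh^{s+1}t},\qquad
a_I(\nu):=\int_{-\infty}^\infty\frac{G_I(\ii x)\,\dd x}{\cosh^{s+1}x},\qquad
b_I(\nu):=s\int_{-\pi/2}^{\pi/2}G_{I^c}(y)\cos^{s-1}y\,\dd y .
\]
For $s=0$, we set $b_I(\nu):=G_{I^c}(\frac\pi2)+G_{I^c}(-\frac\pi2)$. This is the limit as $s\downarrow0$, because $s\cos^{s-1}y\,\dd y$ tends weakly to $\delta_{\pi/2}+\delta_{-\pi/2}$.
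\end{definition}

We have $H_i(t)\le Ct\sinh^{\alpha_i}t$ and $|G_i(\ii x)|\le C(1+|x|)\cosh^{\alpha_i}x$. Hence the three integrals converge, and are holomorphic in $\nu$, for $-1<\Re\nu<|I|$, for $\Re\nu>-1$ and for $\Re s>0$, respectively.

\begin{remark}[Comparison of notation]
In terms of the functions $a$, $b$ and $\Theta$ of~\cite{KS,KSt},
\begin{gather*}
a_I(\nu)=a(s+1;\{\alpha_i:i\in I\})\prod_{i\in I}c_{\gamma_i-1/2},\qquad
b_I(\nu)=s\,b(s-1;\{\alpha_i:i\in I^c\})\prod_{i\in I^c}c_{\gamma_i-1/2},\\
a_I(\nu)b_I(\nu)=2\pi\,\Theta\big(\beta+\tfrac d2;\{\gamma_i:i\in I\};\{\gamma_i:i\in I^c\}\big).
\end{gather*}
\end{remark}

Our proof produces the positive numbers $A_I$. The next lemma serves only to convert them into $a_I$.

\begin{lemma}[From $A$ to $a$]\label{lem:shift}
For $-1<\nu<|I|$, we have $a_I(\nu)=2\sin\big(\frac\pi2(|I|-\nu)\big)A_I(\nu)$.
\end{lemma}

\begin{proof}
In the strip $0\le\Im x\le\pi/2$, we have $\Re\cosh x\ge0$ and, with principal powers, $G_i(\ii x)=\ii c_{\gamma_i-1/2}\int_{\ii\pi/2}^x\cosh^{\alpha_i}u\,\dd u$. So the integrand of $a_I$ is $O(|x-\ii\pi/2|^{|I|-\nu-1})$ near $\ii\pi/2$, the only zero of $\cosh$ in the strip, and $O(|x|^{|I|}\eee^{-(\nu+1)|\Re x|})$ at infinity. By Cauchy's theorem, we may integrate along $\Im x=\pi/2$ instead. For $x=\pm t+\ii\pi/2$ with $t>0$,
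\begin{equation}\label{eq:G_H}
\cosh x=\eee^{\pm\ii\pi/2}\sinh t,\qquad G_i(\ii x)=\eee^{\pm\ii\pi(\alpha_i+1)/2}H_i(t).
\end{equation}
The two half-lines therefore contribute $\eee^{\pm\ii\pi(|I|-\nu-1)/2}A_I(\nu)$.
\end{proof}

\begin{lemma}[Three classical integrals]\label{lem:integrals}
Let $\lambda$ be uniform on $\{\lambda\in[0,1]^d:\sum_i\lambda_i=1\}$, and let $U$ be uniform on the unit sphere of $\R^{d+1}$. For $p_1,\ldots,p_d>0$, $w\in\R^{d+1}$, $z>\|w\|$ and $t>0$,
\begin{align}
\E(\lambda_1p_1+\cdots+\lambda_dp_d)^{-d}&=(p_1\cdots p_d)^{-1},\label{eq:feynman}\\
\E(z-\langle w,U\rangle)^{-d}&=(z^2-\|w\|^2)^{-d/2},\label{eq:poisson}\\
\int_{-1}^1\frac{(1-u^2)^{\gamma_i}}{\coth t-u}\,\dd u&=\frac{2\pi H_i(t)}{\sinh^{\alpha_i}t}.\label{eq:cauchy}
\end{align}
\end{lemma}

\begin{proof}
For Feynman's identity~\eqref{eq:feynman}, integrate $\eee^{-\langle p,v\rangle}$ over $v\in(0,\infty)^d$ in the coordinates $v=\rho\lambda$.

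By the projection property and the substitution $u=\tanh x$, the left-hand side of~\eqref{eq:poisson} is a constant multiple of $\int_\R(z\cosh x-\|w\|\sinh x)^{-d}\,\dd x$. The bracket equals $(z^2-\|w\|^2)^{1/2}\cosh(x-x_0)$ for some $x_0$, and $w=0$ fixes the constant.

For~\eqref{eq:cauchy}, write $\gamma=\gamma_i$ and $z=\coth t$, and call the integral $Q(z)$. Integrating
\[
\frac{\dd}{\dd u}\frac{(1-u^2)^{\gamma+1}}{z-u}
=(1-u^2)^\gamma\Big(2\gamma+1-\frac{2\gamma z}{z-u}-\frac{z^2-1}{(z-u)^2}\Big)
\]
over $[-1,1]$ gives $2\gamma zQ-(z^2-1)Q'=(2\gamma+1)/c_\gamma=2\pi c_{\gamma-1/2}$. This says that $\sinh^{2\gamma}(t)\,Q(\coth t)$ has the same derivative as $2\pi H_i(t)$. Both tend to $0$ as $t\downarrow0$.
\end{proof}

\section{Main results}

In this section, the variables $y$, $t$ and $q$ are always linked by
\begin{equation}\label{eq:q}
q=\frac{\cos y}{\sinh t},\qquad (y,t)\in\cD:=\big(-\tfrac\pi2,\tfrac\pi2\big)\times(0,\infty).
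\end{equation}

\subsection{A product formula}

For $|I|=d$, let $S_I:=[0,X_i:i\in I]$, and let $h_I$ be the Euclidean distance from $0$ to the affine hull of $\{X_i:i\in I\}$.

\begin{proposition}[Simplices with apex at the origin]\label{prop:product}
For $|I|=d$ and $(y,t)\in\cD$, the measure~\eqref{eq:mu} satisfies
\[
\E\big[\mu_q(S_I)\,\ind_{\{h_I>|\sin y|\}}\big]=\kappa_d\,q^{\alpha_I}H_I(t).
\]
\end{proposition}

\begin{proof}
Take $I=\{1,\ldots,d\}$ and put $\Delta:=|\det(X_1,\ldots,X_d)|$. Let $Y_i\sim f_{d+1,\beta_i}$, $i\in I$, let $\lambda$ and $U$ be as in Lemma~\ref{lem:integrals}, and let all these variables be independent.

\medskip\noindent
\textit{Step 1. Reduction to the base.}
The simplex $S_I$ has Euclidean volume $\Delta/d!$, and a uniform point in it is $\rho\sum_i\lambda_iX_i$, where $\rho$ is independent of $\lambda$ with density $d\rho^{d-1}$ on $[0,1]$. The $\rho$-derivative of $\rho^d(z^2-\rho^2r^2)^{-d/2}$ is $d\rho^{d-1}z^2(z^2-\rho^2r^2)^{-d/2-1}$. With $z^2=1+q^2$, this gives
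\begin{equation}\label{eq:base}
\mu_q(S_I)=\frac{\Delta}{d!}\;\E_\lambda\Big(1+q^2-\big\|\textstyle\sum_i\lambda_iX_i\big\|^2\Big)^{-d/2}.
\end{equation}

\medskip\noindent
\textit{Step 2. The factor $\Delta$ raises the dimension by one.}
Let $u_1,\ldots,u_d$ be independent uniform unit vectors in $\R^N$, $N\ge d$, and let $D_j$ be the Gram determinant of the first $j$ of them. The projection of $u_j$ to the span of its predecessors has law $f_{j-1,(N-j-1)/2}$ and squared length $1-D_j/D_{j-1}$. The linear map taking it to $(\langle u_i,u_j\rangle)_{i<j}$ has Jacobian $D_{j-1}^{1/2}$. Hence the inner products $\langle u_i,u_j\rangle$, $i<j\le d$, have the familiar joint density (compare~\cite{LKJ})
\begin{equation}\label{eq:gram}
\prod_{j=2}^d\frac{\omega_{N-j+1}}{\omega_N}\,\frac{D_j^{(N-j-1)/2}}{D_{j-1}^{(N-j)/2}}
=\frac{\omega_N\cdots\omega_{N-d+1}}{\omega_N^d}\,D_d^{(N-d-1)/2}
\end{equation}
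on the set where the Gram matrix is positive definite.

For $u_i=X_i/\|X_i\|$, we have $\Delta=D_d^{1/2}\prod_i\|X_i\|$. Multiplication by $D_d^{1/2}$ turns~\eqref{eq:gram} for $N=d$ into $2\omega_{d+1}^{d-1}/\omega_d^d$ times~\eqref{eq:gram} for $N=d+1$. Multiplication by $\|X_i\|$ turns the law of $\|X_i\|$ into $\omega_d/(\omega_{d+1}c_{\gamma_i})$ times the law of $\|Y_i\|$. For $\beta_i>-1$ this follows from $c_{d+1,\beta_i}=c_{\gamma_i}c_{d,\beta_i}$, and for $\beta_i=-1$ the factor equals $1$. In view of~\eqref{eq:constants}, every $\psi\ge0$ that depends only on the Gram matrix of its arguments satisfies
\begin{equation}\label{eq:lift}
\E\Big[\frac{\Delta}{d!}\,\psi(X_1,\ldots,X_d)\Big]
=\frac{\kappa_d}{\prod_{i\in I}2\pi c_{\gamma_i}}\;\E\,\psi(Y_1,\ldots,Y_d).
\end{equation}
Both $h_I$ and the expectation in~\eqref{eq:base} are functions of the Gram matrix. Put $W:=\sum_i\lambda_iY_i$, and let $h$ be the distance from $0$ to the affine hull of the $Y_i$. By~\eqref{eq:base} and~\eqref{eq:lift}, it remains to prove that
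\begin{equation}\label{eq:goal}
\E\big[(1+q^2-\|W\|^2)^{-d/2}\,\ind_{\{h>|\sin y|\}}\big]=\prod_{i\in I}2\pi c_{\gamma_i}\,q^{\alpha_i}H_i(t).
\end{equation}

\medskip\noindent
\textit{Step 3. Scaling removes the indicator.}
Consider the symmetric matrix $L:=(1-\langle Y_i,Y_j\rangle)_{i,j\le d}$. Let $J$ be the matrix of ones, and let $K$ be the set of symmetric matrices $M$ with $J-M$ positive definite. For $N=d+1$, the density~\eqref{eq:gram} is constant. So, given the radii $r_i=\|Y_i\|$, the off-diagonal entries of $L$ have density $\mathrm{const}\cdot\ind_K(L)\prod_ir_i^{1-d}$. Multiplying by the radial densities $\mathrm{const}\cdot r_i^d(1-r_i^2)^{\beta_i}$, we see that the law of $L$ is proportional to the restriction to $K$ of the measure
\[
\prod_i\big(\ind_{\{L_{ii}>0\}}L_{ii}^{\beta_i}\,\dd L_{ii}\big)\prod_{i<j}\dd L_{ij},
\]
where the $i$-th bracket is replaced by $\delta_0(\dd L_{ii})$ if $\beta_i=-1$. In all cases, this measure is homogeneous of degree $\sum_i(\beta_i+1)+\binom d2=(\alpha_I+d)/2$.

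The $Y_i$ are a.s.\ linearly independent, so $h>|\sin y|$ means that $\|\sum_iv_iY_i\|^2>(\sum_iv_i)^2\sin^2y$ for all $v\ne0$. Equivalently, $(\cos^2y)J-L$ is positive definite, that is, $L$ lies in the subset $(\cos^2y)K$ of $K$. Moreover, $1-\|W\|^2=\lambda^{\top}L\lambda$. Rescaling $L$ by $\cos^2y$ and using $1+q^2/\cos^2y=\coth^2t$, we find that the left-hand side of~\eqref{eq:goal} equals
\[
\cos^{\alpha_I+d}(y)\;\E\big(q^2+\cos^2(y)\,\lambda^\top L\lambda\big)^{-d/2}
=\cos^{\alpha_I}(y)\;\E\big(\coth^2t-\|W\|^2\big)^{-d/2}.
\]

\medskip\noindent
\textit{Step 4. Factorisation.}
Given $U$, the variables $\langle Y_i,U\rangle$ are independent with laws $f_{1,\gamma_i}$. Applying~\eqref{eq:poisson}, \eqref{eq:feynman} and~\eqref{eq:cauchy} in turn, with $z=\coth t$, we get
\[
\E(z^2-\|W\|^2)^{-d/2}
=\E(z-\langle W,U\rangle)^{-d}
=\E\prod_{i\in I}\frac1{z-\langle Y_i,U\rangle}
=\prod_{i\in I}\frac{2\pi c_{\gamma_i}H_i(t)}{\sinh^{\alpha_i}t}.
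\]
This proves~\eqref{eq:goal}.
\end{proof}

\subsection{Expected hyperbolic volume}

Put
\[
T_k(\nu):=\sum_{|I|=k}A_I(\nu)\,b_I(\nu),
\]
so that $T_k=0$ for $k>n$. Only $\nu=0$ is needed for the hyperbolic volume, but the proof is the same for $0\le\nu<1$.

\begin{theorem}[Expected hyperbolic volume in every dimension]\label{theo:main}
For all $d\ge2$, $n\ge d+1$ and $\beta_1,\ldots,\beta_n\ge-1$,
\begin{equation}\label{eq:main}
\E\Vol_d(\sP)=\frac{2\pi^{\frac{d-1}2}}{\Gamma(\frac{d+1}2)}\big(T_{d+1}(0)-T_{d+3}(0)+T_{d+5}(0)-\cdots\big)<\infty .
\end{equation}
More generally, for $0\le\nu<1$,
\begin{equation}\label{eq:main_nu}
\cI(\beta)=C_\beta\sum_{j\ge0}(-1)^j\,T_{d+1+2j}(\nu),
\qquad
C_\beta:=\frac{2\pi^{d/2}}{\Gamma(\frac d2+\beta+1)\,\Gamma(-\beta)} .
\end{equation}
\end{theorem}

\begin{proof}
\textit{Step 1. Summation over facets.}
Hyperplanes are null sets for every $f_{d,\beta_i}$, so a.s.\ none contains $d+1$ of the points $0,X_1,\ldots,X_n$. For $|I|=d$, consider the hyperplane through the $X_i$, $i\in I$. Put $\varepsilon_I:=1$ if all other sample points are on the same side of it as the origin, $\varepsilon_I:=-1$ if all are on the opposite side, and $\varepsilon_I:=0$ otherwise. A ray from $0$ that hits $\sP$ meets it in the segment up to its exit point, minus the segment up to its entry point if $0\notin\sP$. Therefore $\ind_{\sP}=\sum_{|I|=d}\varepsilon_I\ind_{S_I}$ almost everywhere. By the probabilistic meaning of the $G_j$,
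\[
\E[\varepsilon_I\mid X_i,\,i\in I]=G_{I^c}(\arcsin h_I)-G_{I^c}(-\arcsin h_I)
=\int_{-\pi/2}^{\pi/2}\ind_{\{h_I>|\sin y|\}}\,G_{I^c}'(y)\,\dd y .
\]
For fixed $q>0$, with $t$ determined by~\eqref{eq:q}, Proposition~\ref{prop:product} now gives
\begin{equation}\label{eq:mu_P}
\E\mu_q(\sP)=\kappa_d\sum_{|I|=d}\int_{-\pi/2}^{\pi/2}q^{\alpha_I}H_I(t)\,G_{I^c}'(y)\,\dd y .
\end{equation}

\medskip\noindent
\textit{Step 2. Mixing over $q$.}
By Euler's beta integral,
\[
(1-\|x\|^2)^\beta=\frac{C_\beta}{\kappa_d}\int_0^\infty\frac{q^\nu\,\dd q}{(1+q^2-\|x\|^2)^{\frac d2+1}},
\qquad\text{so}\qquad
\cI(\beta)=\frac{C_\beta}{\kappa_d}\int_0^\infty\E\mu_q(\sP)\,\frac{q^\nu\,\dd q}{1+q^2}.
\]
Insert~\eqref{eq:mu_P}. All integrands are non-negative, so we may fix $y$ and pass from $q$ to $t$, using
\begin{equation}\label{eq:dq}
\frac{|\dd q|}{1+q^2}=\frac{\cos y\,\cosh t}{\cos^2y+\sinh^2t}\,\dd t=\Re\frac{1}{\cos(y+\ii t)}\,\dd t .
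\end{equation}
The result is $\cI(\beta)=C_\beta\Re Z_d$, where
\begin{equation}\label{eq:Z}
Z_k:=\sum_{|I|=k}\iint_{\cD}\frac{q^{\nu+\alpha_I}H_I(t)\,G_{I^c}'(y)}{\cos(y+\ii t)}\,\dd y\,\dd t,\qquad k=0,\ldots,n .
\end{equation}
Since the $T_k(\nu)$ are real, the next lemma completes the proof.
\end{proof}

\begin{lemma}[Integration by parts]\label{lem:parts}
Let $-1<\nu<1$ and $\nu+\alpha_i\ge0$ for all $i$. Then the integrals in~\eqref{eq:Z} converge absolutely, and
\[
Z_k=T_{k+1}(\nu)+\ii\,T_{k+2}(\nu)+\ii^2\,T_{k+3}(\nu)+\cdots,\qquad k=0,\ldots,n .
\]
\end{lemma}

\begin{proof}
As $Z_n=0$, it suffices to show that $T_k(\nu)=Z_{k-1}-\ii Z_k$ for $1\le k\le n$. Fix $I\neq\varnothing$, and put $s:=\nu+\alpha_I\ge0$ and $\Phi:=q^sH_I(t)G_{I^c}(y)/\cos(y+\ii t)$. The operator $\partial_t-\ii\partial_y$ annihilates $\cos(y+\ii t)$, and it sends $\log q$ to $-\coth t+\ii\tan y=-\cos(y+\ii t)/(\cos y\sinh t)$. Hence
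\begin{equation}\label{eq:dbar}
(\partial_t-\ii\partial_y)\Phi
=\frac{q^s\,(H_I'G_{I^c}-\ii H_IG_{I^c}')}{\cos(y+\ii t)}
-\frac{H_I(t)}{\sinh^{s+1}t}\cdot s\,G_{I^c}(y)\cos^{s-1}y .
\end{equation}
We integrate this over $|y|<\pi/2$, $\delta<t<1/\delta$, and let $\delta\downarrow0$. By the definitions,
\begin{equation}\label{eq:HG}
q^{\alpha_i}H_i'(t)=G_i'(y)\le C,\qquad q^{\alpha_i}H_i(t)\le Ct ,
\end{equation}
and $|\cos(y+\ii t)|\ge\max(\cos y,\sinh t)$ gives
\[
\frac{q^\nu}{|\cos(y+\ii t)|}\le R(y,t):=(\cos y)^{\frac{\nu-1}2}(\sinh t)^{-\frac{\nu+1}2}.
\]
The function $(1+t)^nR$ is integrable over $\cD$, hence so are the integrands in~\eqref{eq:Z} and the first term on the right of~\eqref{eq:dbar}. Also $|\Phi|\le Ct^{|I|}R$, so the boundary terms at $t=\delta$ and $t=1/\delta$ tend to $0$.

If $s>0$, then $\Phi$ vanishes at $y=\pm\pi/2$, and the subtracted term in~\eqref{eq:dbar} integrates to $A_Ib_I$. If $s=0$, that term is absent, and the left-hand side integrates to $A_Ib_I$, because $\cos(\pm\frac\pi2+\ii t)=\mp\ii\sinh t$. In both cases,
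\[
A_I(\nu)b_I(\nu)=\iint_{\cD}\frac{q^s\,(H_I'G_{I^c}-\ii H_IG_{I^c}')}{\cos(y+\ii t)}\,\dd y\,\dd t .
\]
Sum over $|I|=k$. By the product rule and the equality in~\eqref{eq:HG},
\[
\sum_{|I|=k}q^{\alpha_I}H_I'G_{I^c}=\sum_{|I|=k-1}q^{\alpha_I}H_IG_{I^c}' ,
\]
and so $T_k(\nu)=Z_{k-1}-\ii Z_k$.
\end{proof}

We now rewrite~\eqref{eq:main} in the form found in~\cite{KS}. Let $\sum^+$ denote the sum over all $I\subseteq\{1,\ldots,n\}$ with $|I|=d+1,d+3,\ldots$, and $\sum^-$ the sum over those with $|I|=d-1,d-3,\ldots$.

\begin{theorem}[Odd and even $d$; {\cite[Theorems~3.4 and~3.5]{KS}}]\label{theo:KS}
Let $d\ge2$, $n\ge d+1$ and $\beta_1,\ldots,\beta_n\ge-1$.
\begin{itemize}
\item[(i)] For \textbf{odd} $d$,
\[
\E\Vol_d(\sP)=\frac{2\pi^{\frac{d-3}2}(-1)^{\frac{d-1}2}}{(\frac{d-1}2)!}\sum\nolimits^+a_I'(0)\,b_I(0).
\]
\item[(ii)] For \textbf{even} $d$,
\[
\E\Vol_d(\sP)=\frac{(-2\pi)^{d/2}}{\pi(d-1)!!}\sum\nolimits^+a_I(0)\,b_I(0)
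=\frac{(-2\pi)^{d/2}}{\pi(d-1)!!}\Big(\pi-\sum\nolimits^-a_I(0)\,b_I(0)\Big).
\]
\end{itemize}
\end{theorem}

\begin{proof}
For $|I|=d+1+2j$, Lemma~\ref{lem:shift} reads
\begin{equation}\label{eq:a_A}
a_I(\nu)=-2\sin(\pi\beta)\,(-1)^jA_I(\nu),\qquad -1<\nu<|I| .
\end{equation}
Thus $a_I'(0)=\pi(-1)^{j+\frac{d-1}2}A_I(0)$ for odd $d$. For even $d$, we have $a_I(0)=2(-1)^{j+\frac d2}A_I(0)$ and $\Gamma(\frac{d+1}2)=2^{-d/2}\sqrt\pi\,(d-1)!!$. So~\eqref{eq:main} gives (i) and the first equality in (ii). The second is the case $\nu=0$ of the following identity, which holds for $0\le\nu<1$ by Lemma~\ref{lem:shift}, Lemma~\ref{lem:parts} and~\eqref{eq:dq}:
\begin{equation}\label{eq:odd_sum}
\sum_{|I|\text{ odd}}a_I(\nu)b_I(\nu)
=2\cos\frac{\pi\nu}2\,\Re Z_0
=2\cos\frac{\pi\nu}2\int_0^\infty\frac{q^\nu\,\dd q}{1+q^2}=\pi .
\end{equation}
Here we used that $G_1\cdots G_n$ increases from $0$ to $1$.
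\end{proof}

\subsection{Expected beta integrals}

The volume formulas are now proved. The remaining exponents $\beta$ are reached by the identity theorem, as in~\cite{KS} but in the opposite direction.

\begin{theorem}[Expected beta integrals; {\cite[Theorems~3.1 and~3.3]{KS}}]\label{theo:beta}
The function $\cI$ is holomorphic for $\Re\beta>-\frac{d+1}2$, and on this half-plane
\begin{equation}\label{eq:beta}
\pi\,c_{d,\beta}\,\cI(\beta)=\sum\nolimits^+a_I(\nu)b_I(\nu)=\pi-\sum\nolimits^-a_I(\nu)b_I(\nu).
\end{equation}
At a negative integer $\beta=-m>-\frac{d+1}2$, where $c_{d,\beta}=0$, we have
\begin{equation}\label{eq:poles}
\frac{(-1)^{m-1}(m-1)!\,\Gamma(\frac d2+1-m)}{2\pi^{\frac d2-1}}\;\cI(-m)
=\sum\nolimits^+a_I'(\nu)b_I(\nu)=-\sum\nolimits^-(a_Ib_I)'(\nu).
\end{equation}
\end{theorem}

\begin{proof}
\textit{Step 1. The first equality in~\eqref{eq:beta}.}
For $\Re\nu>0$, the integrand of $\cI(\beta)$ is dominated by that for $\nu=0$, which is integrable by~\eqref{eq:main}. So all terms in~\eqref{eq:beta} are holomorphic. For $0<\nu<1$, the equality follows from~\eqref{eq:main_nu} and~\eqref{eq:a_A}, since $\pi c_{d,\beta}C_\beta=-2\sin(\pi\beta)$ by the reflection formula. The identity theorem extends it to $\Re\nu>0$.

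\medskip\noindent
\textit{Step 2. The second equality in~\eqref{eq:beta}.}
For even $d$, this is~\eqref{eq:odd_sum}, extended in the same way. For odd $d$, we must show that $\sum_{|I|\text{ even}}a_Ib_I=\pi$, and the empty set needs attention. Put $\widetilde G:=G_1\cdots G_n-G_1$. Since $\widetilde G(y)=O(\cos y)$, the function $\widetilde b(\nu):=\nu\int_{-\pi/2}^{\pi/2}\widetilde G(y)\cos^{\nu-1}y\,\dd y$ is holomorphic for $\Re\nu>-1$. As $G_1-\frac12$ is odd, \eqref{eq:constants} gives, for $\Re\nu>0$,
\[
a_\varnothing\,(b_\varnothing-\widetilde b)=\frac{\nu}{2\,c_{(\nu-1)/2}\,c_{(\nu-2)/2}}=\pi .
\]
It remains to show that $a_\varnothing\widetilde b+\sum_{|I|=2,4,\ldots}a_Ib_I=0$. All $\alpha_i\ge1$ because $d\ge3$, so this expression is holomorphic for $\Re\nu>-1$, and we may assume $-1<\nu<0$.

Integrate~\eqref{eq:dbar} with $(\nu,1,\widetilde G)$ in place of $(s,H_I,G_{I^c})$. The boundary terms disappear, because now $|\Phi|\le C\min(q^\nu,q^{\nu+1})$. Taking real parts and applying Lemma~\ref{lem:parts}, we get
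\[
A_\varnothing\widetilde b=\Im\iint_{\cD}\frac{q^\nu\,\widetilde G'(y)}{\cos(y+\ii t)}\,\dd y\,\dd t=\Im Z_0=T_2-T_4+\cdots .
\]
The term $G_1'$ drops out because it is even in $y$, while $\Im(1/\cos(y+\ii t))$ is odd. Multiplying by $-2\sin\frac{\pi\nu}2$ and using Lemma~\ref{lem:shift} gives the claim.

\medskip\noindent
\textit{Step 3. Negative integers.}
Differentiate~\eqref{eq:beta} in $\nu$ at $\beta=-m$. There, $1/\Gamma(\beta+1)$ vanishes and has $\beta$-derivative $(-1)^{m-1}(m-1)!$. Every $a_I$ occurring in $\sum^+$ vanishes too, by~\eqref{eq:a_A}. This gives~\eqref{eq:poles}.
\end{proof}

\section{Examples}

We finish by deducing the results of the introduction from~\eqref{eq:main}. Here $\nu=0$, and $\beta_i=-1$ and $\alpha_i=d-2$ for all $i$.

\subsection{Ideal polytopes in dimension \texorpdfstring{$3$}{3}}

\begin{proof}[Proof of Theorem~\ref{theo:dim3}]
For $d=3$, we have $H_i(t)=\frac12\sinh t\,\tanh\frac t2$ and $G_i(y)=\frac12(1+\sin y)$. Using $\tanh\frac t2$ and $u=G_i(y)$ as variables, we find for $|I|=k$ that
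\[
A_I(0)=\frac{1}{k\,2^k},\qquad b_I(0)=k\,2^{k-1}\int_0^1u^{n-k}\big(u(1-u)\big)^{\frac k2-1}\,\dd u .
\]
Put $w:=u+\ii\sqrt{u(1-u)}$. By~\eqref{eq:main} and the binomial theorem,
\[
\E\Vol_3(\sP)=2\pi(T_4-T_6+\cdots)
=\pi\int_0^1\frac{\Re(w^n-w)-(u^n-u)+\binom n2u^{n-1}(1-u)}{u(1-u)}\,\dd u .
\]
The point $w$ runs from $0$ to $1$, and $\frac w{1-w}=\ii\sqrt{\frac u{1-u}}$ shows that $\frac{\dd u}{u(1-u)}=\frac{2\,\dd w}{w(1-w)}$. The polynomial $\frac{z^n-z}{z(1-z)}$ has integral $-\sigma$ along every path from $0$ to $1$, where $\sigma:=\sum_{j=1}^{n-1}\frac1j$. The three terms of the numerator therefore contribute $-2\sigma$, $\sigma$ and $n/2$.
\end{proof}

\subsection{Ideal simplices in arbitrary dimension}

\begin{proof}[Proof of Theorem~\ref{theo:simplex}]
For $n=d+1$, only $I=\{1,\ldots,d+1\}$ occurs in~\eqref{eq:main}. We have $\alpha_I=\alpha$ and
\[
c_{\gamma_i-1/2}=\frac{\Gamma(\frac d2)}{\sqrt\pi\,\Gamma(\frac{d-1}2)},\qquad
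b_I(0)=\frac{2\sqrt\pi\,\Gamma(\frac{\alpha+2}2)}{\Gamma(\frac{\alpha+1}2)}=\frac{2^{\alpha+1}}{\binom{\alpha}{\alpha/2}},
\]
which gives~\eqref{eq:simplex}. Now let $d=2m+1$. In the variable $u=\frac12(1+\sin y)$, $G_i$ is the distribution function of the median of $2m-1$ independent uniform variables on $[0,1]$, that is,
\[
G_i(y)=\sum_{j=0}^{m-1}\binom{2m-1}{m+j}u^{m+j}(1-u)^{m-1-j}.
\]
At $y=\ii t-\frac\pi2$, we have $u=-\sinh^2\frac t2$ and, by~\eqref{eq:G_H}, $G_i(y)=(-1)^mH_i(t)$. With $\tau:=\tanh^2\frac t2$, this means that $H_i(t)=(\frac12\sinh t)^{d-2}\sqrt\tau\,p(\tau)$. Since $\dd t/\sinh t=\dd\tau/(2\tau)$, we obtain
\[
A_I(0)=2^{-\alpha-1}\int_0^1\tau^{\frac{d-1}2}p(\tau)^{d+1}\,\dd\tau ,
\]
and~\eqref{eq:simplex_odd} follows.
\end{proof}

\end{document}
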